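# Coupled FBSDEs with fractional and Volterra noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when additive Volterra noise makes a coupled forward-backward system well posed on an arbitrary horizon. For convolution kernels this happens if and only if the kernel of the drift is a multiple of the kernel of the noise. For additive fractional Brownian motion it happens only at Hurst index $1/2$. Every other index admits Lipschitz coefficients with no solution, and others with uncountably many, whatever the initial value.

**Keywords:** coupled FBSDE, stochastic Volterra equation, fractional Brownian motion, regularization by noise.

**AMS classification:** 60H10, 60H20, 60G22.

## 1 Introduction

Let $W$ be a Brownian motion and let $K_1,K_2$ be deterministic kernels. We study the coupled system

$$
\begin{cases}
X_t=x+\int_0^tK_1(t,s)\,b_s(X_s,Y_s)\,ds+\int_0^tK_2(t,s)\,dW_s,\\[3pt]
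Y_t=h_t(X_T)+\int_t^Tg_{t,s}(X_s,Y_s,Z_{t,s})\,ds-\int_t^TZ_{t,s}\,dW_s,\qquad t\in[0,T].
\end{cases}\tag{1.1}
$$

If $K_1=K_2=1$ and $g,h$ do not depend on $t$, this is an FBSDE with non-degenerate noise. Since the work of Ma, Protter and Yong [15] and Delarue [6], non-degeneracy is known to give existence and uniqueness on every horizon, with no monotonicity assumption. We ask whether this remains true when the noise has memory. The main example is

$$
X_t=x+\int_0^tb_s(X_s,Y_s)\,ds+B^H_t,\qquad Y_t=E\Big[h(X_T)+\int_t^Tg_s(X_s,Y_s)\,ds\,\Big|\,\mathcal F_t\Big],\tag{1.2}
$$

where $B^H$ is a fractional Brownian motion.

We prove that (1.1) is well posed when the two kernels are proportional, and that it can be ill posed as soon as proportionality fails at a single time. In particular, (1.2) is well posed for all admissible coefficients if and only if $H=1/2$. For the positive result we remove the drift by a change of measure and bound the response of $Y$ to shifts of the Brownian path. For the counterexamples we choose a weighted average of the future of $X$ which, at one instant, responds to the drift but not to the noise. The system then reduces to a Burgers-type equation whose viscosity vanishes at that instant.

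Coupled systems with memory arise in stochastic control and mean field games, see Buckdahn and Jing [3] and Fontana, Martini and Pham [9]. There are two reasons to expect fractional noise to make them well posed. Brownian common noise restores uniqueness in linear-quadratic mean field games, see Foguen Tchuendom [8]. Moreover, fractional noise regularizes forward equations, and does so more strongly as $H$ decreases, see Nualart and Ouknine [17] and Catellier and Gubinelli [4]. Our results show that this expectation is false.

Hamaguchi [10] proved small-time solvability for coupled systems whose backward equation is of Volterra type. Wang, Yong and Zhang [20] solved coupled Volterra systems assuming that an associated path-dependent PDE has a classical solution with bounded derivative, and recorded well-posedness on an arbitrary horizon as open. The global results known to us use monotonicity, as in Li, Wang and Yong [13] for deterministic equations and in [9] for linear-quadratic games. We are not aware of an earlier result deciding whether non-degeneracy suffices. The non-existence theorem of Bender and Viitasaari [1] concerns a different problem, in which the backward equation itself is driven by a Gaussian process.

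Several of our tools are known. Decoupling by Girsanov's theorem is used in the Markovian case by Luo, Menoukeu-Pamen and Tangpi [14] and by Nam and Xu [16]. Lemma 3.3 is an integrated form of a bound on the Malliavin derivative of $Y$. Such bounds are used for BSDEs by Cheridito and Nam [5], and to control a Picard scheme for coupled systems by Kupper, Luo and Tangpi [11]. Section 4.5 uses a lattice argument of the kind introduced by Topkis [19].

Section 2 contains the assumptions and results. Section 3 treats an auxiliary backward equation, and the main results are proved in Section 4.

## 2 Main results

We work on the canonical space of a $d$-dimensional Brownian motion $W$, with its augmented filtration $(\mathcal F_t)_{t\le T}$, and write $E_t=E[\,\cdot\mid\mathcal F_t]$. The processes $X,Y,Z$ take values in $\mathbb R^d$, $\mathbb R^l$ and $\mathbb R^{l\times d}$. A *solution* of (1.1) is a jointly measurable triple with $X$, $Y$ and $Z_{t,\cdot}$ progressively measurable and

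$$E\int_0^T\Big(|X_t|^2+|Y_t|^2+\int_t^T|Z_{t,s}|^2ds\Big)dt<\infty,$$

such that the forward equation holds for every $t$ and the backward equation for almost every $t$. Solutions that agree almost everywhere are identified.

We call the coefficients *standard* if $h=h(x)$ and $g=g_s(x,y)$. The backward equation then takes the form given in (1.2), the process $Z$ is determined by $(X,Y)$, and we use the continuous version of $Y$. All our counterexamples are standard.

Consider the following conditions.

**(A1)** The kernels $K_1,K_2$ are real valued and $C^1$ on $\{0<s<t\le T\}$, and $\sup_t\int_0^t(K_1^2+K_2^2)(t,s)\,ds<\infty$.

**(A2)** The function $b$ is Borel, bounded, and Lipschitz in $(x,y)$ uniformly in time.

**(A3)** The functions $g,h$ are Borel and Lipschitz in $(x,y,z)$ uniformly in the time variables, and $g_{t,s}(0,0,0)$ and $h_t(0)$ are bounded.

**(A4)** There is a bounded Borel function $\rho$ with $K_1(t,s)=\rho(s)K_2(t,s)$.

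**Theorem 2.1.** *Under (A1)–(A4), the system (1.1) has a unique solution for every $x$.*

No restriction is placed on the horizon or on the dimensions. Our second result shows that the proportionality in (A4) is necessary.

**(A4')** For some $t_0\in(0,T)$, the function $K_1(\cdot,t_0)$ is not a multiple of $K_2(\cdot,t_0)$ on $(t_0,T)$.

**Theorem 2.2.** *Assume (A1) and (A4'), and let $d=1$, $l=2$. There are standard coefficients satisfying (A2) and (A3) for which (1.1) with $x=0$ has uncountably many solutions.*

**Corollary 2.3.** *Let $K_i(t,s)=k_i(t-s)$ with $k_i\in C^1(0,T]\cap L^2(0,T)$. Then (1.1) is uniquely solvable for all dimensions, initial values and coefficients satisfying (A2) and (A3) if and only if $k_1$ is a constant multiple of $k_2$.*

For fractional noise, existence fails as well, and both failures occur for every initial value.

**(F)** Condition (A1) holds, $K_1=1$, and $K_2(t,s)=(t-s)^{H-1/2}\varphi(t,s)$. Here $H\in(0,1)\setminus\{1/2\}$, and $\varphi$ is smooth on $(0,T]^2$ with no zero on the diagonal.

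Constant $\varphi$ gives the Riemann–Liouville process. The choice

$$\varphi(t,s)=c_H\,{}_2F_1\big(H-\tfrac12,\tfrac12-H;H+\tfrac12;1-t/s\big)$$

gives fractional Brownian motion, whose filtration is then that of $W$, see [7].

**Theorem 2.4.** *Assume (F) and let $d=1$.*

1. *For $l=2$ there are standard coefficients satisfying (A2) and (A3) for which (1.1) has uncountably many solutions for every $x\in\mathbb R$.*
2. *There are $\theta,w\in C_c^\infty(0,T)$ such that the scalar system*
$$X_t=x+\int_0^t\theta(s)\tanh(Y_s)\,ds+\int_0^tK_2(t,s)\,dW_s,\qquad Y_t=E_t\int_t^Tw(s)X_s\,ds$$
*has no solution for any $x\in\mathbb R$.*

For $H=1/2$, Theorem 2.1 shows that systems of both kinds have exactly one solution.

The generators in these examples grow linearly in $x$, whereas the coefficients in [6] are bounded in $x$. The last theorem shows that boundedness does not restore uniqueness. It applies to the Riemann–Liouville process for every $H\ne1/2$.

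**Theorem 2.5.** *Assume (A1) with $K_1=1$. Suppose that $K_2$ is $C^1$ on $\{0\le s<t\le T\}$ and that $K_2(\cdot,0)$ is not constant. Let $d=1$, $l=3$. There are continuous bounded standard coefficients, with bounded derivatives of all orders in $(x,y)$, for which (1.1) with $x=0$ has at least two solutions.*

**Remark 2.6.** The kernel of fractional Brownian motion is singular at $s=0$, so Theorem 2.5 does not apply to it. We do not know whether Theorem 2.4 holds for that process with a bounded generator. We also do not treat state-dependent volatility, or non-convolution kernels that are proportional with an unbounded factor $\rho$.

## 3 Backward Volterra equations under shifts of the Brownian path

In this section we assume (A1)–(A4). Replacing $b$ by $\rho b$, we may suppose that $K_1=K_2=:K$. Let $L$ bound $|b|$ and all Lipschitz constants, and let $\mathcal U$ be the set of progressively measurable $\mathbb R^d$-valued processes bounded by $L$. For $\psi\in\mathcal U$ put

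$$X^\psi_t=x+\int_0^tK(t,s)\,(\psi_s\,ds+dW_s).$$

The constants $C$ do not depend on $\psi$.

We use two known facts. First, a backward Volterra equation of the type in (1.1) has a unique solution if its generator, possibly random, is uniformly Lipschitz in $(y,z)$ and its data are square integrable [18, Theorem 2.3]. Second, suppose that $U$ is $\mathcal F_t$-measurable and

$$U=\zeta+\int_t^Tf_s\,ds-\int_t^TV_s\,dW_s,\qquad |f|\le3L|V|+\gamma,$$

with $f,V,\gamma$ adapted and all terms square integrable. Then

$$|U|^2+E_t\int_t^T|V_s|^2ds\le C\,E_t\Big[|\zeta|^2+\Big(\int_t^T\gamma_s\,ds\Big)^2\Big].\tag{3.1}$$

This is the usual a priori estimate for BSDEs, localized to sets in $\mathcal F_t$. Its $L^4$ analogue also holds [2, Proposition 3.2].

**Lemma 3.1.** *Let $\psi\in\mathcal U$, let $\nu$ be progressively measurable with $|\nu|\le2L$, and let $(Y,Z)$ solve*

$$Y_t=h_t(X^\psi_T)+\int_t^T\big[g_{t,s}(X^\psi_s,Y_s,Z_{t,s})+Z_{t,s}\nu_s\big]ds-\int_t^TZ_{t,s}\,dW_s.\tag{3.2}$$

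*At every time $r$ at which (3.2) holds,*

$$E_r\int_r^T|Z_{r,s}|^2ds\le C,\qquad E\Big[|Y_r|^4+\Big(\int_r^T|Z_{r,s}|^2ds\Big)^2\Big]\le C(1+|x|^4).$$

*Proof.* For $s\ge r$ put $\bar X_s=x+\int_0^rK(s,u)(\psi_u\,du+dW_u)$. Then $E_r|X^\psi_s-\bar X_s|^2\le C$. Let $\bar Y$ be the pathwise solution of

$$\bar Y_t=h_t(\bar X_T)+\int_t^Tg_{t,s}(\bar X_s,\bar Y_s,0)\,ds,\qquad t\in[r,T].$$

It is $\mathcal F_r$-measurable, and $|\bar Y_t|\le C(1+|\bar X_T|+\int_r^T|\bar X_s|\,ds)$. Subtract the two equations, apply (3.1) and take $E_r$. For $t=r$ and almost every $t>r$ we get

$$E_r|Y_t-\bar Y_t|^2+E_r\int_t^T|Z_{t,s}|^2ds\le C+C\int_t^TE_r|Y_s-\bar Y_s|^2ds.$$

By Gronwall's lemma the right side is bounded. The choice $t=r$ gives the first assertion and $|Y_r-\bar Y_r|\le C$, hence the moment bound for $Y$. The moment bound for $Z$ follows from the $L^4$ estimate. ∎

**Lemma 3.2.** *For every $\psi\in\mathcal U$, the equation*

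$$Y_t=h_t(X^\psi_T)+\int_t^T\big[g_{t,s}(X^\psi_s,Y_s,Z_{t,s})+Z_{t,s}\big(b_s(X^\psi_s,Y_s)-\psi_s\big)\big]ds-\int_t^TZ_{t,s}\,dW_s\tag{3.3}$$

*has a unique solution $(Y^\psi,Z^\psi)$.*

*Proof.* For a progressively measurable process $y$, let $(\Gamma(y),Z)$ solve (3.2) with $\nu=b(X^\psi,y)-\psi$. Given a second process $y'$, put

$$U=\Gamma(y)-\Gamma(y'),\qquad e(s)=\big\|1\wedge|y_s-y'_s|\big\|_\infty.$$

By (3.1), the Cauchy–Schwarz inequality and Lemma 3.1,

$$|U_t|^2\le CE_t\Big[\int_t^T|U_s|^2ds+\Big(\int_t^T|Z_{t,s}|\,e(s)\,ds\Big)^2\Big]\le CE_t\int_t^T|U_s|^2ds+C\int_t^Te(s)^2ds.$$

Gronwall's lemma gives $\|U_t\|_\infty^2\le C\int_t^Te(s)^2ds$. Hence successive Picard iterates differ by at most $(C^n/n!)^{1/2}$ in the supremum norm, and they converge to the unique fixed point of $\Gamma$. ∎

**Lemma 3.3.** *For $\psi,\psi'\in\mathcal U$ and almost every $t$,*

$$|Y^\psi_t-Y^{\psi'}_t|^2\le C\int_0^t|\psi_s-\psi'_s|^2ds.$$

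*Proof.* Write $(Y^0,Z^0)=(\mathcal Y,\mathcal Z)(W)$ with non-anticipative Borel functionals. The process $W^\psi=W+\int_0^\cdot\psi_s\,ds$ is a Brownian motion under an equivalent measure. Substituting $W^\psi$ for $W$ in equation (3.3) for $\psi=0$ gives exactly (3.3) for $\psi$.

The pair $(\mathcal Y,\mathcal Z)(W^\psi)$ is square integrable under the original measure, by the fourth moment bound in Lemma 3.1 and the Cauchy–Schwarz inequality. It therefore equals $(Y^\psi,Z^\psi)$. With these versions, (3.3) holds outside a null set of times that is independent of $\psi$, and $Y^\psi_t$ depends on $\psi$ only through $\psi1_{[0,t]}$.

Fix $t$ outside this null set. We may assume that $\psi$ and $\psi'$ vanish after $t$. The variable $\eta=\|\psi-\psi'\|_{L^2(0,t)}$ is bounded and $\mathcal F_t$-measurable, and $|X^\psi_s-X^{\psi'}_s|\le C\eta$ for all $s$. Put $U=Y^\psi-Y^{\psi'}$. For $r=t$ and almost every $r>t$, estimate (3.1) gives

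$$|U_r|^2\le CE_r\Big[\eta^2+\int_r^T|U_s|^2ds+\Big(\int_r^T|Z^\psi_{r,s}|\,\big(1\wedge(\eta+|U_s|)\big)ds\Big)^2\Big].$$

Lemma 3.1 and Gronwall's lemma first show that $U$ is bounded on $[t,T]$. For $\varepsilon>0$, the bounded function $e(r)=\|U_r/(\eta+\varepsilon)\|_\infty$ then satisfies

$$e(r)^2\le C+C\int_r^Te(s)^2ds.$$

Thus $e(t)\le C$, and we let $\varepsilon\downarrow0$. ∎

## 4 Coupled systems with Volterra noise

### 4.1 Proof of Theorem 2.1

Define $\Phi:\mathcal U\to\mathcal U$ by $\Phi(\psi)=b(X^\psi,Y^\psi)$. By (A1) and Lemma 3.3,

$$|\Phi(\psi)_t-\Phi(\psi')_t|^2\le C\int_0^t|\psi_s-\psi'_s|^2ds.$$

So a power of $\Phi$ is a contraction for the $L^2$ norm, and $\Phi$ has exactly one fixed point $\psi$. For this $\psi$ the additional term in (3.3) vanishes, and $(X^\psi,Y^\psi,Z^\psi)$ solves (1.1).

Conversely, let $(X,Y,Z)$ solve (1.1) and put $\psi=b(X,Y)$. Then $X=X^\psi$, and $(Y,Z)$ solves (3.3). Lemma 3.2 gives $(Y,Z)=(Y^\psi,Z^\psi)$, so $\psi$ is the fixed point. ∎

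### 4.2 Reduction to a scalar forward equation

From now on $d=1$. For $w\in C_c^\infty(t_0,T)$ put

$$\beta(s)=\int_s^Tw(t)K_1(t,s)\,dt,\qquad\bar\kappa(s)=\int_s^Tw(t)K_2(t,s)\,dt.$$

Under (A4') we can choose $w$ with $\beta(t_0)\neq0$ and $\bar\kappa(t_0)=0$. Indeed, a linear functional that vanishes on the kernel of another is a multiple of it.

Choose $\delta>0$ such that $J=[t_0-2\delta,t_0+2\delta]$ lies in $(0,\min\operatorname{supp}w)$ and $\beta$ has no zero on $J$. On $J$ we use the time $\tau=(t-t_0)/\delta\in[-2,2]$. Let $\hat W$ be the rescaled Brownian motion, let $\mathcal G_\tau=\mathcal F_{t_0+\delta\tau}$, and put $\kappa(\tau)=\sqrt\delta\,\bar\kappa(t_0+\delta\tau)$. Then

$$|\kappa(\tau)|\le C|\tau|.\tag{4.1}$$

Let $\hat b(\tau,y)\in\mathbb R$ and $\hat g(\tau,y)\in\mathbb R^l$ be bounded, Borel and uniformly Lipschitz in $y$. With $e_1$ the first unit vector of $\mathbb R^l$, define

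$$b_t(y)=\frac{1_J(t)}{\delta\beta(t)}\,\hat b(\tau,y),\qquad g_t(x,y)=w(t)x\,e_1+\frac{1_J(t)}\delta\,\hat g(\tau,y),\qquad h=0.\tag{4.2}$$

These coefficients are standard and satisfy (A2) and (A3).

**Lemma 4.1.** *The solutions of (1.1) with coefficients (4.2) correspond bijectively to the adapted square integrable solutions on $[-2,2]$ of*

$$d\xi_\tau=\hat b(\tau,Y_\tau)\,d\tau+\kappa(\tau)\,d\hat W_\tau,\qquad Y_\tau=E\Big[\xi_2e_1+\int_\tau^2\hat g(s,Y_s)\,ds\,\Big|\,\mathcal G_\tau\Big],\tag{4.3}$$

*with initial value $\xi_{-2}=x\int_0^Tw\,dt+\int_0^{t_0-2\delta}\bar\kappa\,dW$.*

*Proof.* The stochastic Fubini theorem gives

$$\int_0^Tw(t)X_t\,dt=x\int_0^Tw\,dt+\int_J\beta(s)b_s(Y_s)\,ds+\int_0^T\bar\kappa\,dW.$$

The conditional expectation of this variable at the right endpoint of $J$ is $\xi_2$. Hence the backward equation on $J$ is the one in (4.3). Conversely, the values of $Y$ on $J$ determine $X$ on $[0,T]$. They then determine $Y$ outside $J$, where $g$ does not depend on $y$. ∎

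### 4.3 Proofs of Theorem 2.2 and Corollary 2.3

We construct coefficients under which $\xi_0$ equals zero with positive probability, and under which the solution can leave zero in more than one way.

*Step 1: the coefficients.* Let $a:\mathbb R\to[0,1]$ be smooth, with $a=0$ on $[-2,2]$ and $a=1$ outside $[-3,3]$. For $|\tau|\le1$ put

$$\Xi(\tau,y)=y-(1-|\tau|)\int_0^y(1-a^4(v))\,dv.$$

Then $\Xi(\pm1,y)=y$, and $\Xi(0,y)=0$ for $|y|\le2$. Moreover,

$$\Xi_y=|\tau|+(1-|\tau|)a^4\ge|\tau|\vee a^4,\qquad|\Xi_{yy}|\le C\,\Xi_y^{3/4},\qquad|\Xi_{yyy}|\le C.$$

For $\tau\ne0$ define

$$\sigma=\kappa/\Xi_y,\qquad F=\Xi_\tau+\tfrac12\sigma^2\Xi_{yy}.$$

By (4.1) we have $|\sigma|\le C$ and $|\sigma_y|\le C|\tau|^{-1/4}$. The latter bound is square integrable. Hence $dp=\sigma(\tau,p)\,d\hat W$ has a unique strong solution on $[-1,0]$ and on $[0,1]$, for any square integrable initial value. By Itô's formula, every solution satisfies

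$$d\,\Xi(\tau,p_\tau)=F(\tau,p_\tau)\,d\tau+\kappa(\tau)\,d\hat W_\tau.\tag{4.4}$$

The function $F$ is bounded, and so is its derivative

$$F_y=\Xi_{\tau y}+\tfrac12\sigma^2\big(\Xi_{yyy}-2\Xi_{yy}^2/\Xi_y\big).$$

Choose $\phi\in C_c^\infty(1,2)$ with $\phi=-3/2$ on $[5/4,7/4]$. For $y=(y^1,y^2)$ set

$$
\hat b(\tau,y)=\begin{cases}F(\tau,y^1+y^2),&-1<\tau<0,\\F(\tau,y^1),&0<\tau<1,\end{cases}
$$

$$\hat g(\tau,y)=\Big(0,\ \phi(y^1)-\frac{(1-\tau)\kappa(\tau)^2}{2\tau^2}\,\phi''(y^1)\Big),\qquad0<\tau<1.$$

At all other times both functions are zero. They are bounded and uniformly Lipschitz in $y$.

*Step 2: the solutions.* Put $\xi_\tau=\xi_{-2}+\int_{-2}^\tau\kappa\,d\hat W$ for $\tau\le-1$. Let $p$ solve $dp=\sigma(\tau,p)\,d\hat W$ on $[-1,0]$ with $p_{-1}=\xi_{-1}$.

For $x=0$, the variable $\xi_{-1}$ is a centered Gaussian, possibly degenerate, so $P(|\xi_{-1}|\le1/8)>0$. While $p$ stays in $[-2,2]$, its volatility is the bounded deterministic function $\kappa(\tau)/|\tau|$. Therefore $G=\{|p_0|\le1/4\}$ has positive probability.

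For $y\in(1,2)$, let $j(y)$ be the largest $q\in[1,2]$ with $q+\phi(q)=y$. It exists by the intermediate value theorem. For other $y$ put $j(y)=y$. Given any $S\in\mathcal G_0$ with $S\subset G$, let $q$ solve $dq=\sigma(\tau,q)\,d\hat W$ on $[0,1]$ with

$$q_0=j(p_0)+\tfrac32\,1_S.$$

Either $q_0=p_0$, or both lie in $[-2,2]$. In every case

$$q_0+\phi(q_0)=p_0,\qquad\Xi(0,q_0)=\Xi(0,p_0).\tag{4.5}$$

Define $\xi_\tau=\Xi(\tau,p_\tau)$ on $[-1,0]$ and $\xi_\tau=\Xi(\tau,q_\tau)$ on $[0,1]$, and continue with $d\xi=\kappa\,d\hat W$ on $[1,2]$. Define

$$
Y_\tau=\begin{cases}E[(q_0,\phi(q_0))\mid\mathcal G_\tau],&\tau\le0,\\(q_\tau,(1-\tau)\phi(q_\tau)),&0\le\tau\le1,\\(\xi_\tau,0),&\tau\ge1.\end{cases}
$$

Both processes are continuous, by (4.5) and $\xi_1=q_1$. Since $p$ is a martingale, (4.5) also gives $Y^1+Y^2=p$ on $[-1,0]$. Thus (4.4) is the forward equation in (4.3).

On the support of $\phi$ we have $\sigma=\kappa/|\tau|$. Itô's formula for $(1-\tau)\phi(q_\tau)$ therefore gives the backward equation.

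Sets $S$ that differ on a non-null set give different solutions. Since $\mathcal G_0$ has no atoms, there are uncountably many. This proves Theorem 2.2. ∎

For Corollary 2.3, sufficiency is Theorem 2.1. If unique solvability holds, then Theorem 2.2 shows that $k_1$ is a multiple of $k_2$ on $(0,T-t_0)$ for every $t_0\in(0,T)$. If $k_2\equiv0$, then $k_1\equiv0$. Otherwise the multiple is the same for all small $t_0$, and we let $t_0\downarrow0$. ∎

### 4.4 Proof of Theorem 2.4

Fix any $t_0\in(0,T)$. As $t\downarrow t_0$, the functions

$$1,\qquad K_2(t,t_0),\qquad\partial_sK_2(t,t_0),\qquad\partial_s^2K_2(t,t_0)$$

are asymptotic to nonzero multiples of powers of $t-t_0$. The exponents $0$, $H-\frac12$, $H-\frac32$ and $H-\frac52$ are distinct, so these functions are linearly independent. We can therefore choose $w$ with

$$\beta(t_0)\ne0,\qquad\bar\kappa(t_0)=\bar\kappa'(t_0)=0,\qquad\bar\kappa''(t_0)\ne0.$$

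Let $\varepsilon\in(0,1/2]$. Take $\delta$ small, and then multiply $w$ by a small constant. This gives $\varepsilon_0>0$ such that

$$\varepsilon_0\tau^2\le|\kappa(\tau)|\le\varepsilon\tau^2,\qquad|\tau|\le2,\tag{4.6}$$

and such that $\xi_{-2}$ is a non-degenerate Gaussian for every $x$.

In Section 4.3, the assumption $x=0$ was used only to obtain $P(|\xi_{-1}|\le1/8)>0$. This now holds for all $x$, which proves part 1.

For part 2, fix an odd function $\chi\in C_c^\infty(-2,2)$ with $\chi\ge0$ on $[0,2]$ and $\chi(\tau)=16\tau$ on $[-1,1]$. Take $l=1$, $\hat g=0$ and $\hat b=\chi(\tau)\tanh y$. Since $\beta$ is constant on $J$, the coefficients (4.2) have the stated form.

Suppose that $(\xi,Y)$ solves (4.3). Then $Y$ is a continuous martingale, and

$$|Y-\xi|\le m:=\int_{-2}^2|\chi|\,d\tau.$$

We show that the equation after time $0$ forces $|Y_0|\ge1/2$, and that the equation before time $0$ forbids this when $\varepsilon$ is small.

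*Step 1: a barrier.* Consider the problem

$$\mathcal Nu:=u_\tau+\chi(\tau)\tanh(u)\,u_\xi+\tfrac12\kappa(\tau)^2u_{\xi\xi}=0,\qquad u(2,\xi)=\xi.$$

On $[\eta,2]\times\mathbb R$ with $\eta>0$, the function $v=u-\xi$ has to solve a uniformly parabolic equation with zero terminal value. Its nonlinearity $\chi\tanh(\xi+v)(1+v_\xi)$ is smooth and grows linearly in $v_\xi$. By [12, Chapter V, Theorem 8.1], there is a unique classical solution that is bounded together with its first two space derivatives. This defines $u$ on $(0,2]\times\mathbb R$. By uniqueness, $u$ is odd in $\xi$.

By Itô's formula, $D_\tau=Y_\tau-u(\tau,\xi_\tau)$ has drift bounded by $C_\eta|D_\tau|$ on $[\eta,2]$, and $D_2=0$. Gronwall's lemma gives $Y_\tau=u(\tau,\xi_\tau)$ for $\tau>0$.

On $[1,2]\times[0,\infty)$ the function $\xi$ satisfies $\mathcal N\xi\ge0$. Comparison gives $u(1,\xi)\ge\xi$ for $\xi\ge0$. For $0<\tau\le1$ and $\xi\ge0$ put

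$$z=\xi/\tau^3,\qquad r=(1+z^2)^{-1/2},\qquad\underline u=\tfrac12(1+\tau)\,zr.$$

Using (4.6) and the inequality $\tanh y\ge y/2$ on $[0,1]$, we find

$$\underline u_\tau=\underline u\Big(\frac1{1+\tau}-\frac{3r^2}\tau\Big),\qquad\chi\tanh(\underline u)\,\underline u_\xi\ge\frac{4r^3}{\tau^2}\,\underline u,\qquad\tfrac12\kappa^2\underline u_{\xi\xi}\ge-\frac{r^3}{\tau^2}\,\underline u.$$

With $q=r/\tau$, it follows that

$$\mathcal N\underline u\ge\underline u\Big(\frac12+3\tau(q^3-q^2)\Big)\ge\underline u\Big(\frac12-\frac49\Big)\ge0.$$

Moreover $\underline u(1,\xi)\le\xi$, and both $u$ and $\underline u$ vanish at $\xi=0$. The comparison principle on $[\eta,1]\times[0,\infty)$ gives $u\ge\underline u$. Consequently, for $0<\tau\le1$,

$$Y_\tau\xi_\tau\ge0,\qquad|Y_\tau|\ge\frac{|\xi_\tau|}{2\sqrt{\tau^6+\xi_\tau^2}},\tag{4.7}$$

and $Y_\tau=0$ whenever $\xi_\tau=0$.

*Step 2: a gap at time zero.* By (4.7), the drift of $|\xi|$ in Tanaka's formula is nonnegative on $(0,1]$. Put $M_\tau=\int_0^\tau\operatorname{sgn}(\xi_s)\kappa(s)\,d\hat W_s$, with $\operatorname{sgn}0=-1$. Then

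$$|\xi_\tau|\ge M_\tau-\min_{0\le s\le\tau}M_s.$$

The martingale $M$ has deterministic quadratic variation. The right side is therefore distributed as the modulus of a centered Gaussian with variance

$$\int_0^\tau\kappa^2\,ds\ge\varepsilon_0^2\tau^5/5.$$

Hence $|\xi_\tau|/\tau^3\to\infty$ in probability as $\tau\downarrow0$. Passing to the limit in (4.7) yields

$$Y_0\xi_0\ge0,\qquad|Y_0|\ge\tfrac12\qquad\text{a.s.}\tag{4.8}$$

*Step 3: the contradiction.* In this step $E_s$ denotes conditioning on $\mathcal G_s$, and constants depend only on $\chi$. Let $s\in[-2,0)$, and let $c$ be $\mathcal G_s$-measurable with $|c|\le1/2$. By (4.8) we have $(Y_0-c)\xi_0\ge0$. Insert the forward equation and use that $Y$ is a martingale. This gives

$$E_s\int_s^0|\chi|\,(Y_\tau-c)\tanh Y_\tau\,d\tau\le(Y_s-c)\xi_s+E_s\Big[(Y_0-Y_s)\int_s^0\kappa\,d\hat W\Big].\tag{4.9}$$

Since $|Y_0-Y_s|\le3m+|\int_s^0\kappa\,d\hat W|$, the last term is at most $C\varepsilon|s|^{5/2}$.

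The convex function $\Psi(v)=\sqrt{1+v^2}-1$ satisfies

$$\Psi(y-c)\le C(y-c)(\tanh y-\tanh c)\quad\text{for }|c|\le\tfrac12,\qquad|v|\le\sqrt{2\Psi(v)}+\Psi(v).\tag{4.10}$$

First apply (4.9) with $s=-2$ and $c=0$, on the event $G=\{|\xi_{-2}|\le\varepsilon\}$. This event has positive probability. Since $\Psi(Y)$ is a submartingale, restricting the integral to $[-1,0]$ gives $E[\Psi(Y_{-1})\mid G]\le C\varepsilon$. By (4.10),

$$E\big[|Y_{-1}|\bigm|G\big]\le C\sqrt\varepsilon.\tag{4.11}$$

Next let $s\in[-1,0)$, and take $c=Y_s$ on $\{|Y_s|\le1/2\}$. Because $E_s[Y_\tau-Y_s]=0$, we may replace $\tanh Y_\tau$ by $\tanh Y_\tau-\tanh Y_s$ in (4.9). Restrict the integral to $[s/2,0]$, where $|\chi|$ has integral $2s^2$. The submartingale property gives

$$E_s\Psi(Y_{s/2}-Y_s)\le C\varepsilon|s|^{1/2}.$$

Thus

$$E_s|Y_{s/2}-Y_s|\le C\sqrt\varepsilon\,|s|^{1/4}\qquad\text{on }\{|Y_s|\le1/2\}.\tag{4.12}$$

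Put $s_n=-2^{-n}$, and let $n^*$ be the first $n\ge0$ with $|Y_{s_n}|>1/4$. It is finite by (4.8) and the continuity of $Y$. By (4.11) and (4.12),

$$\frac14\le E\Big[|Y_{-1}|+\sum_{n<n^*}|Y_{s_{n+1}}-Y_{s_n}|\ \Big|\ G\Big]\le C\sqrt\varepsilon.$$

This is impossible if $\varepsilon$ is smaller than a constant depending only on $\chi$. For such $\varepsilon$ there is no solution, whatever the value of $x$. ∎

### 4.5 Proof of Theorem 2.5

Write $K=K_2$ and $N_t=\int_0^tK(t,s)\,dW_s$. Choose a compact interval $I\subset(0,T)$ on which $K(t,0)\notin\{0,K(T,0)\}$. For $t\in I$ put

$$c(t)=-\frac{K(T,0)}{K(t,0)},\qquad\lambda(t)=1+c(t)\ne0,\qquad G_t=N_T+c(t)N_t=\int_0^Tk(t,s)\,dW_s.$$

By construction $k(t,0)=0$. Hence

$$|k(t,s)|\le Cs\qquad\text{for }t\in I,\ s\le\tfrac12\min I.\tag{4.13}$$

Let $w\ge0$ be smooth, nonzero and supported in $I$. Define the random function

$$R(a)=-\int_Iw(t)\cos\big(\lambda(t)a+G_t\big)\,dt.$$

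Its mean is

$$ER(a)=-\int_Iw(t)\,e^{-EG_t^2/2}\cos(\lambda(t)a)\,dt,$$

so $ER(a_0)>ER(0)$ for small $a_0\in(0,1)$. After multiplying $w$ by a constant, we have $ER(a_0)\ge ER(0)+2$.

*Step 1: the coefficients.* Fix a smooth function $\chi\ge0$ on $[0,\infty)$ with integral one, with $\chi(0)>0$ and with $\chi=0$ on $[1,\infty)$. For $\delta\le\frac12\min I$ put

$$\mu(dt)=\delta^{-1}\chi(t/\delta)\,dt,\qquad m_t=\mu[0,t].$$

Then $m_t\ge t/(C\delta)$ for $t\le\delta$. The constants below do not depend on $\delta$.

Let $\pi$ be a smooth compactly supported function that equals the identity on $[-1,1]$. For $y=(y^1,y^2,y^3)$ define

$$b_t(y)=\delta^{-1}\chi(t/\delta)\tanh y^3,\qquad h(x)=(\cos x,\sin x,0),$$

$$g_t(x,y)=\Big(0,\ 0,\ w(t)\lambda(t)\big[\pi(y^2)\cos(c(t)x)+\pi(y^1)\sin(c(t)x)\big]\Big).$$

These coefficients have the required regularity.

A *control* is a progressively measurable process $\alpha$ with values in $[-1,1]$. Given a control, put $A_t=\int_0^t\alpha\,d\mu$ and $X=A+N$. The backward equation for this $X$ gives $Y^1_t=E_t\cos X_T$ and $Y^2_t=E_t\sin X_T$. For $t\le\delta$ it then gives

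$$Y^3_t=E_t\int_Iw(u)\lambda(u)\sin\big(X_T+c(u)X_u\big)\,du=E_tR'(A_\delta).$$

Thus $\alpha$ produces a solution of (1.1) whenever $\alpha=\tanh Y^3$ holds $\mu\otimes P$-almost everywhere.

*Step 2: a solution by maximization.* Let $\Lambda(a)=\int_0^a\operatorname{artanh}v\,dv$. This function is continuous on $[-1,1]$, with $0\le\Lambda\le\log2$ and $\Lambda''\ge1$. Consider

$$\mathcal J(A)=E\Big[R(A_\delta)-\int_0^\delta\Lambda(\alpha)\,d\mu\Big],\qquad\mathcal J^*=\sup\mathcal J.$$

The admissible paths $A$ are closed under pointwise maxima, minima and monotone limits. Moreover,

$$\mathcal J(A\vee A')+\mathcal J(A\wedge A')=\mathcal J(A)+\mathcal J(A').$$

By convexity of $\Lambda$ and Fatou's lemma, $\mathcal J$ is upper semicontinuous under pathwise uniform convergence.

Choose $A^n$ with $\mathcal J(A^n)\ge\mathcal J^*-2^{-n}$. The identity above gives

$$\mathcal J(A^n\vee\dots\vee A^{n'})\ge\mathcal J^*-2^{1-n}\qquad\text{for all }n'\ge n.$$

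The paths are equi-Lipschitz, so monotone limits are uniform. Hence $A=\limsup_nA^n$ is a maximizer.

Let $\alpha$ be its control, and let $\gamma$ be any other control. Perturbing $\alpha$ towards $\gamma$ and using the convexity of $\Lambda$, we obtain

$$E\int_0^\delta\big[(\gamma-\alpha)Y^3-\Lambda(\gamma)+\Lambda(\alpha)\big]\,d\mu\le0.$$

Take $\gamma=\tanh Y^3$, which is the unique pointwise maximizer of $\gamma Y^3-\Lambda(\gamma)$. It follows that $\alpha=\tanh Y^3$. So $A$ yields a solution of (1.1).

*Step 3: the optimal control is almost constant.* Fix $t\in(0,\delta]$. Define $R^t$ in the same way as $R$, with $G_u$ replaced by $\int_t^Tk(u,s)\,dW_s$. By (4.13),

$$E\sup_a|R(a)-R^t(a)|\le Ct^{3/2}.$$

Define the deterministic Lipschitz function

$$v(a)=\sup_\gamma E\Big[R^t\Big(a+\int_t^\delta\gamma\,d\mu\Big)-\int_t^\delta\Lambda(\gamma)\,d\mu\Big],$$

where $\gamma$ runs over the controls adapted to the increments of $W$ after $t$. The function $R^t$ depends only on these increments. Conditioning on the path up to time $t$ therefore gives

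$$\mathcal J^*\le E\Big[v(A_t)-\int_0^t\Lambda(\alpha)\,d\mu\Big]+Ct^{3/2}.$$

On the other hand, for $|a|\le m_t$ we may use the constant control $a/m_t$ on $[0,t]$. This gives

$$\mathcal J^*\ge v(a)-m_t\Lambda(a/m_t)-Ct^{3/2}.$$

Insert $a=A_t$ and take expectations. Combining the two inequalities and using $\Lambda''\ge1$, we obtain

$$\frac12E\int_0^t\Big|\alpha_s-\frac{A_t}{m_t}\Big|^2\mu(ds)\le E\Big[\int_0^t\Lambda(\alpha)\,d\mu-m_t\Lambda\Big(\frac{A_t}{m_t}\Big)\Big]\le Ct^{3/2}.$$

Put $t_n=2^{-n}\delta$ and $\bar\alpha_n=A_{t_n}/m_{t_n}$. By Jensen's inequality,

$$E|\bar\alpha_{n+1}-\bar\alpha_n|^2\le C\,t_n^{3/2}/m_{t_{n+1}}\le C\delta^{3/2}2^{-n/2}.$$

We have $\bar\alpha_0=A_\delta$, and $\bar\alpha_n\to\tanh Y^3_0$ because $Y^3$ is continuous. Summation over $n$ yields

$$\|A_\delta-\tanh Y^3_0\|_{L^2}\le C\delta^{3/4}.\tag{4.14}$$

*Step 4: two solutions.* If the constant $Y_0^3$ were zero, (4.14) would give

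$$\mathcal J^*\le ER(A_\delta)\le ER(0)+C\delta^{3/4}.$$

However, the constant control $a_0$ gives

$$\mathcal J^*\ge ER(a_0)-\log2\ge ER(0)+1.$$

Hence $Y^3_0\ne0$ when $\delta$ is small.

The function $R$ is invariant under $(a,W)\mapsto(-a,-W)$. Therefore $-A(-W)$ is also a maximizer. It yields a solution whose third component starts from $-Y^3_0$, so the two solutions are different. ∎

## References

[1] C. Bender and L. Viitasaari. A general non-existence result for linear BSDEs driven by Gaussian processes. arXiv:1509.02257.

[2] Ph. Briand, B. Delyon, Y. Hu, E. Pardoux and L. Stoica. $L^p$ solutions of backward stochastic differential equations. *Stochastic Process. Appl.* 108 (2003).

[3] R. Buckdahn and S. Jing. Mean-field SDE driven by a fractional Brownian motion and related stochastic control problem. arXiv:1605.09488.

[4] R. Catellier and M. Gubinelli. Averaging along irregular curves and regularisation of ODEs. *Stochastic Process. Appl.* 126 (2016).

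[5] P. Cheridito and K. Nam. BSDEs with terminal conditions that have bounded Malliavin derivative. *J. Funct. Anal.* 266 (2014).

[6] F. Delarue. On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case. *Stochastic Process. Appl.* 99 (2002).

[7] L. Decreusefond and A. S. Üstünel. Stochastic analysis of the fractional Brownian motion. *Potential Anal.* 10 (1999).

[8] R. Foguen Tchuendom. Uniqueness for linear-quadratic mean field games with common noise. *Dyn. Games Appl.* 8 (2018).

[9] N. Fontana, M. Martini and H. Pham. Linear-quadratic mean field games with Volterra dynamics. arXiv:2610.37622.

[10] Y. Hamaguchi. Small-time solvability of a flow of forward-backward stochastic differential equations. arXiv:1902.11178.

[11] M. Kupper, P. Luo and L. Tangpi. Multidimensional Markov FBSDEs with superquadratic growth. arXiv preprint, 2015.

[12] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva. *Linear and Quasi-linear Equations of Parabolic Type.* American Mathematical Society, 1968.

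[13] W. Li, H. Wang and J. Yong. Solvability of coupled forward-backward Volterra integral equations. arXiv:2412.04268.

[14] P. Luo, O. Menoukeu-Pamen and L. Tangpi. Strong solutions of forward-backward stochastic differential equations with measurable coefficients. arXiv:2001.07753.

[15] J. Ma, P. Protter and J. Yong. Solving forward-backward stochastic differential equations explicitly: a four step scheme. *Probab. Theory Related Fields* 98 (1994).

[16] K. Nam and Y. Xu. Coupled FBSDEs with measurable coefficients and its application to parabolic PDEs. arXiv:2110.04641.

[17] D. Nualart and Y. Ouknine. Regularization of differential equations by fractional noise. *Stochastic Process. Appl.* 102 (2002).

[18] Y. Shi, T. Wang and J. Yong. Optimal control problems of forward-backward stochastic Volterra integral equations. arXiv:1404.7577.

[19] D. M. Topkis. Minimizing a submodular function on a lattice. *Oper. Res.* 26 (1978).

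[20] H. Wang, J. Yong and J. Zhang. Path dependent Feynman–Kac formula for forward backward stochastic Volterra integral equations. arXiv:2004.05825.
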